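\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ish}{I^\sharp}
\newcommand{\ina}{I^\natural}
\newcommand{\rk}{\operatorname{rank}}

\title{Dual knots in cyclic covers and abelian surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset S^3$ be a knot of genus $g$ whose Alexander polynomial is not a product of cyclotomic polynomials. We prove analogues of the cyclic surgery theorem for $K$ that only assume the absence of non-abelian representations of small rank. If $\det(K)=1$, then every nondegenerate $SU(2)$-abelian surgery on the lift of $K$ to the double branched cover has an integral slope $p$ with
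\[g\le |p|\le 2g-1.\]
This extends a theorem of Ye from slopes in $(0,6)$ to all slopes. Without assuming $\det(K)=1$, every nondegenerate $SU(4)$-abelian surgery on $K$ with even numerator has an integral slope $p$ with $2g\le|p|\le 4g-2$. Both upper bounds are attained. We also show that if $K$ is hyperbolic and has a nondegenerate $SU(2)$-abelian surgery, then its only possible nontrivial symmetry is a strong inversion.
\end{abstract}
\maketitle

\section{Introduction}
A closed $3$-manifold is called \emph{$G$-abelian} if every homomorphism from its fundamental group to the group $G$ has abelian image. Kronheimer--Mrowka \cite{KM04} proved that $S^3_r(K)$ is not $SU(2)$-abelian when $K$ is nontrivial and $|r|\le 2$. Under a nondegeneracy hypothesis, this range was enlarged in \cite{BS23,BLSY,LY5,LYdim,GME} to one that grows with the genus of $K$. These results bound the slope from below, because the large surgeries on a knot with a lens space surgery all have minimal instanton homology.

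Ye \cite{Ye} computed the singular instanton homology of the dual knots in these surgeries and applied it to their double branched covers. His result is also confined to small slopes.

\begin{theorem}[\cite{Ye}]\label{thm: Ye}
Suppose $K\subset S^3$ is a nontrivial knot with $\det(K)=1$, and let $\widehat K$ be its lift to the double branched cover $\widehat Y$. If $p/q\in(0,6)$ and $p$ is an odd prime power, then $\widehat Y_{p/2q}(\widehat K)$ is not $SU(2)$-abelian.
\end{theorem}

In this paper, we obtain obstructions for large slopes by comparing a dual knot with its counterpart in a cyclic cover. We write slopes in lowest terms as $p/q$ with $p\neq 0$ and $q\ge 1$. For a knot $K$ in an integral homology sphere, we normalize $\Delta_K(t)$ to be a polynomial with $\Delta_K(0)\neq 0$ and $\Delta_K(1)=1$.

\begin{definition}
The slope $p/q$ is \emph{nondegenerate} for $K$ if $\Delta_K(\zeta)\ne 0$ whenever $\zeta^p=1$. The knot $K$ is \emph{cyclotomic} if $\Delta_K$ has degree $2g(K)$ and is a product of cyclotomic polynomials $\Phi_m$.
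\end{definition}

Since $\Phi_{a^e}(1)=a$ for a prime $a$, the slope is nondegenerate for every knot when $|p|$ is $1$ or a prime power. If $\Delta_K$ has no cyclotomic factor, then all slopes are nondegenerate, both for $K$ and for the lifts considered below.

Our main theorem applies to all surgeries on the lifted knot and to covers of any degree.

\begin{theorem}\label{thm: main}
Suppose $K\subset S^3$ is a nontrivial knot of genus $g$. Suppose $n\ge 2$ and the $n$-fold cyclic branched cover $\Sigma_n$ of $K$ is an integral homology sphere. Let $K_n\subset \Sigma_n$ be the lift of $K$. If $p/q$ is nondegenerate for $K_n$ and $(\Sigma_n)_{p/q}(K_n)$ is $SU(2)$-abelian, then $n|p|/q>2g-1$ and one of the following holds.
\begin{enumerate}
\item We have $|p|\le 2g-1$ and $q<n$.
\item The knot $K$ is cyclotomic, and every factor $\Phi_m$ of $\Delta_K$ satisfies $\gcd(m,n)=1$.
\end{enumerate}
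In particular, if $n=2$ and $K$ is not cyclotomic, then $q=1$ and $g\le|p|\le 2g-1$.
\end{theorem}

\begin{corollary}\label{cor: all slopes}
If $K$ is not cyclotomic, then Theorem \ref{thm: Ye} holds for all slopes $p/q$ with $|p|$ an odd prime power. If $\Delta_K$ has no cyclotomic factor, then it holds for all slopes with $p$ odd.
\end{corollary}

The cyclic surgery theorem \cite{CGLS} says that a surgery on a non-torus knot with cyclic fundamental group is integral. Goda--Teragaito \cite{GT} conjectured that such a slope on a hyperbolic knot is at most $4g-1$ in absolute value, and Rasmussen \cite{Ras04} proved the bound $4g+3$ for all nontrivial knots. Integrality fails for $SU(2)$-abelian surgeries, as $37/2$-surgery on the pretzel knot $P(-2,3,7)$ shows; see \cite{Lin,SZ}. We are also not aware of any upper bound on $SU(2)$-abelian slopes in terms of the genus. For even numerators, we recover both integrality and a genus bound by passing from $SU(2)$ to $SU(4)$.

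\begin{theorem}\label{thm: higher rank}
Suppose $K\subset S^3$ is a nontrivial knot of genus $g$ that is not cyclotomic, and suppose $n\ge2$ divides $p$. Suppose either that $|p|/n$ is a prime power or that $p/q$ is nondegenerate for $K$. If $S^3_{p/q}(K)$ is $SU(2n)$-abelian, then
\[q<n\quad\text{and}\quad q(2g-1)<|p|\le n(2g-1).\]
In particular, an $SU(4)$-abelian surgery of this kind with $p$ even is integral and satisfies $2g\le |p|\le 4g-2$.
\end{theorem}

\begin{remark}
The knot $P(-2,3,7)$ has genus $5$ and determinant $1$, and it is not cyclotomic. Its $18$-surgery is a lens space \cite{FS}, whose double cover is the $9$-surgery on the lifted knot. Hence the bounds $2g-1$ and $4g-2$ are attained. The cyclotomic alternative is also necessary. For $T_{3,5}$, the slopes $2p/q$ with $|2p-15q|=1$ give lens spaces, and so do the slopes $p/q$ on its lift. Infinitely many of these have $p$ prime.
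\end{remark}

Wang--Zhou \cite{WZ} proved that a non-torus knot with a cyclic surgery has no finite order symmetry other than a strong inversion. Our last theorem is an $SU(2)$ version of this result.

\begin{theorem}\label{thm: symmetry}
Suppose $K\subset S^3$ is a nontrivial knot that is not cyclotomic, and suppose $S^3_{p/q}(K)$ is $SU(2)$-abelian for some nondegenerate slope $p/q$. Then $K$ is neither periodic nor freely periodic. If $K$ is hyperbolic, then its symmetry group is trivial or is generated by a strong inversion.
\end{theorem}

\begin{remark}
Boyle--Rouse \cite{BR} conjectured that periodic and freely periodic Heegaard Floer L-space knots are iterated torus knots. They checked by computer that the freely periodic ones of genus at most $16$ are cyclotomic.
\end{remark}

\begin{remark}
These results fall short of a classification. We do not decide which cyclotomic knots are true exceptions, and we keep a nondegeneracy hypothesis. We also do not extend Ye's companion theorem on traceless representations, because our argument uses representations of the cover that need not be invariant under the deck group.
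\end{remark}

The proofs rest on the power series
\[S_K(t)=\frac{\Delta_K(t)}{1-t}\in\Z[[t]].\]
We show that a nondegenerate $SU(2)$-abelian surgery with $|p|\ge 2g(K)$ forces every coefficient of $S_K$ to be $0$ or $1$, in any ambient homology sphere. This step adapts a Heegaard Floer argument of Rasmussen \cite{Ras07}, using the differentials of Li--Ye. Such a series is determined by its reduction modulo a prime. The classical congruences for cyclic covers and symmetric knots, as in Murasugi \cite{Mur} and Hartley \cite{Har}, therefore become equalities over $\Z$. The use of Floer simple knots to study $SU(2)$-abelian branched covers goes back to Baldwin--Li--Sivek--Ye \cite{BLSY}.

\begin{org}
In \S\ref{sec: KHI}, we state the results on instanton homology that we use. In \S\ref{sec: dimension}, we compute the instanton homology of dual knots of small genus in L-spaces. In \S\ref{sec: covers}, we prove Theorem \ref{thm: main} and Corollary \ref{cor: all slopes}. In \S\ref{sec: applications}, we prove Theorems \ref{thm: higher rank} and \ref{thm: symmetry}.
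\end{org}

\section{Instanton knot homology}\label{sec: KHI}
In this section and the next, $K$ is a knot of Seifert genus $g$ in an integral homology sphere $Y$, and its exterior $M$ is irreducible. We write $\mu,\lambda$ for the meridian and the Seifert longitude, $Z=Y_{p/q}(K)$ for the surgery, and $J\subset Z$ for the dual knot. The class of $J$ generates $H_1(Z;\Z)\cong\Z/p$. The manifold $Z$ is an \emph{instanton L-space} if $\dim\ish(Z;\C)=|p|$.

Let $\cH=KHI(-Z,J)$ be the sutured instanton knot homology \cite{KM10}. By \cite[\S5.4]{KM11}, it is isomorphic to the reduced singular instanton homology $\ina(-Z,J;\C)$. A minimal genus Seifert surface of $K$ gives it an Alexander grading $\cH=\bigoplus_i\cH_i$, which we shift to take integer values.

\begin{theorem}\label{thm: facts}
The following statements hold.
\begin{enumerate}
\item {\rm(\cite{KM10,Li,LYheegaard})} The space $\cH$ is supported in an interval of $|p|+2g$ consecutive gradings.
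\item {\rm(\cite{LYeuler,FJR})} Up to a factor $\pm t^k$, we have
\[\sum_i\chi(\cH_i)\,t^i=\Delta_K(t)\,(1+t+\dots+t^{|p|-1}).\]
\item {\rm(\cite[Theorem 3.20]{LYlarge})} There are two spectral sequences with first page $\cH$ that converge to $\ish(-Z;\C)$. Their $r$-th differentials $d_{r,+}$ and $d_{r,-}$ shift the grading by $r|p|$ and $-r|p|$, respectively.
\item {\rm(\cite{LYtorsion})} The first differentials commute up to a scalar: we have $d_{1,+}\circ d_{1,-}=c\, d_{1,-}\circ d_{1,+}$ for some $c\in\C^\times$.
\end{enumerate}
\end{theorem}

The link with representations is the following standard lemma.

\begin{lemma}\label{lem: L-space}
If $p/q$ is nondegenerate for $K$ and $Z$ is $SU(2)$-abelian, then $\dim\ish(Z;\bK)=|p|$ for every field $\bK$.
\end{lemma}
\begin{proof}
Any $SU(2)$ representation $\rho$ of $\pi_1(Z)$ is conjugate to a diagonal one with $\rho(\mu)=\operatorname{diag}(z,z^{-1})$ and $z^p=1$. Then $\operatorname{ad}\rho=\R\oplus\C_{z^2}$. We have $H^1(Z;\R)=0$, so $H^1(Z;\operatorname{ad}\rho)=0$ when $z^2=1$. If $z^2\neq1$, then $H^1(Z;\C_{z^2})$ injects into $H^1(M;\C_{z^2})$, which vanishes because $\Delta_K(z^2)\ne0$.

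Hence $H^1(Z;\operatorname{ad}\rho)=0$ for all $\rho$. The representation variety is then a Morse--Bott union of points and $2$-spheres, with total Betti number $|p|$. This gives $\dim \ish(Z;\bK)\le |p|$ by \cite[\S4]{BS18}; see \cite{LYdim} for general fields. Equality holds because the Euler characteristic is $|p|$ \cite[Corollary 1.4]{Sca}.
\end{proof}

\begin{theorem}[\cite{BS23,LY5}]\label{thm: small slopes}
Suppose $K\subset S^3$ is nontrivial and has a nondegenerate $SU(2)$-abelian surgery of slope $p/q$. Then $K$ is fibered, either $K$ or its mirror is strongly quasipositive, and $|p|/q>2g-1$. In particular, $|p|\ge 2g$.
\end{theorem}

Indeed, Lemma \ref{lem: L-space} shows that the surgery is an instanton L-space and that its integral framed instanton homology has no $2$-torsion. The first two conclusions are then in \cite[Theorem 1.15]{BS23}, and the strict inequality is the main result of \cite{LY5}.

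\section{Dimension formula}\label{sec: dimension}
In this section, we show that the dual knot in an L-space is Floer simple when $|p|\ge 2g$. We call a power series \emph{binary} if each of its coefficients is $0$ or $1$. Note that if $S_K$ is binary, then $\Delta_K(0)=1$.

\begin{theorem}\label{thm: simple}
If $Z=Y_{p/q}(K)$ is an instanton L-space and $|p|\ge 2g$, then
\[\dim\ina(Z,J;\C)=|p|\]
and $S_K(t)$ is binary.
\end{theorem}
\begin{proof}
By reversing the orientation of $Y$ if necessary, we assume $p>0$. By Theorem \ref{thm: facts}(1), we may shift the grading so that $\cH$ is supported in $[0,2p-1]$. All differentials $d_{r,\pm}$ with $r\ge2$ then vanish for grading reasons. Write $d_\pm=d_{1,\pm}$. By Theorem \ref{thm: facts}(3), we have
\begin{equation}\label{eq: total}
\dim H(\cH,d_+)=\dim H(\cH,d_-)=p.
\end{equation}

For $0\le i<p$, let $A_i=\cH_i$ and $B_i=\cH_{i+p}$. Both complexes split as direct sums of the subcomplexes $A_i\oplus B_i$, and the only possibly nonzero components are
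\[d_+:A_i\to B_i\quad\text{and}\quad d_-:B_i\to A_i.\]
Let $N(t)=1+t+\dots+t^{p-1}$. Since $\Delta_K(1)=1$, we have
\begin{equation}\label{eq: residues}
\Delta_K(t)N(t)\equiv N(t)\pmod{t^p-1}.
\end{equation}
Theorem \ref{thm: facts}(2) then gives $\chi(A_i)+\chi(B_i)=\pm1$, so $\dim A_i+\dim B_i$ is odd. Each of the $p$ summands therefore has nonzero homology for each differential. By \eqref{eq: total}, all of these homology groups have dimension one. It follows that
\begin{equation}\label{eq: ranks}
|\dim A_i-\dim B_i|=1\quad\text{and}\quad \rk\big(d_\pm|_{A_i\oplus B_i}\big)=\min\{\dim A_i,\dim B_i\}.
\end{equation}

Since $d_-$ vanishes on $A_i$ and $d_+$ vanishes on $B_i$, Theorem \ref{thm: facts}(4) implies
\begin{equation}\label{eq: vanishing}
d_-d_+|_{A_i}=0\quad\text{and}\quad d_+d_-|_{B_i}=0.
\end{equation}
There are two cases.

\noindent{\bf Case 1}. $\dim A_i>\dim B_i$. By \eqref{eq: ranks}, the map $d_+:A_i\to B_i$ is surjective and the map $d_-:B_i\to A_i$ is injective. Their composite has rank $\dim B_i$, so $B_i=0$ by \eqref{eq: vanishing}.

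\noindent{\bf Case 2}. $\dim A_i<\dim B_i$. Now $d_-$ is surjective and $d_+$ is injective, so $A_i=0$ by \eqref{eq: vanishing}.

In either case $\dim(A_i\oplus B_i)=1$, which proves the dimension formula. Moreover, the polynomial $\Delta_K(t)N(t)$ has exactly one nonzero coefficient in each residue class of exponents modulo $p$. By \eqref{eq: residues}, this coefficient is $+1$. Hence
\[\Delta_K(t)N(t)=\sum_{i=0}^{p-1}t^{a_i}\]
for some $a_i\ge0$ with $a_i\equiv i\pmod p$, and
\[S_K(t)=\frac{\Delta_K(t)N(t)}{1-t^p}=\sum_{i=0}^{p-1}\sum_{k\ge0}t^{a_i+kp}.\]
The exponents in the last sum are pairwise distinct, so $S_K$ is binary.
\end{proof}

Combining this with Lemma \ref{lem: L-space} and Theorem \ref{thm: small slopes}, we obtain the following.

\begin{corollary}\label{cor: binary}
Suppose $K\subset Y$ has a nondegenerate $SU(2)$-abelian surgery of slope $p/q$. If $|p|\ge 2g$, or if $Y=S^3$, then $S_K(t)$ is binary.
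\end{corollary}

Here the unknot in $S^3$ is included, since $S_U(t)=1/(1-t)$.

\section{Cyclic covers}\label{sec: covers}
In this section, we compare a knot with its lifts and prove Theorem \ref{thm: main}. Let $K\subset Y$ and $M$ be as above. Let $M_n\to M$ be the $n$-fold cyclic cover, so that $M_n$ is the exterior of the lift $K_n\subset \Sigma_n(Y,K)$. It is irreducible because $M$ is. The meridian and the longitude of $K_n$ project to $\mu^n$ and $\lambda$, and $g(K_n)\le g(K)$ because Seifert surfaces lift. We have
\[H_1(M_n;\Z)\cong H_1(\Sigma_n(Y,K);\Z)\oplus\Z.\]

Suppose $\Sigma_n(Y,K)$ is an integral homology sphere. Then $M_n$ and $M$ have the same infinite cyclic cover, and so
\begin{equation}\label{eq: norm}
\Delta_{K_n}(t^n)=\pm\prod_{\xi^n=1}\Delta_K(\xi t).
\end{equation}
For $m$ dividing $n$, the branched covering $\Sigma_n(Y,K)\to\Sigma_m(Y,K)$ is surjective on fundamental groups. Hence $\Sigma_m(Y,K)$ is also an integral homology sphere, and $K_n$ is the lift of $K_m$ to its $(n/m)$-fold branched cover.

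We first show that $SU(2)$-abelian surgeries descend.

\begin{lemma}\label{lem: descent}
Suppose $\Sigma_n(Y,K)$ is an integral homology sphere, and suppose $p/q$ is a nondegenerate $SU(2)$-abelian slope for $K_n$. Then $np/q$ is a nondegenerate $SU(2)$-abelian slope for $K$. In lowest terms, its numerator is a multiple of $p$.
\end{lemma}
\begin{proof}
In lowest terms, the slope $np/q$ has numerator $np/\gcd(n,q)$. This is a multiple of $p$ and a divisor of $np$. If $\zeta^{np}=1$, then $\Delta_{K_n}(\zeta^n)\neq 0$, and so $\Delta_K(\zeta)\ne0$ by \eqref{eq: norm}. Hence the slope is nondegenerate.

Let $\rho:\pi_1(M)\to SU(2)$ be a representation that factors through $Y_{np/q}(K)$. Then $\rho(\mu^{np}\lambda^q)=1$. The restriction of $\rho$ to $\pi_1(M_n)$ therefore factors through the $p/q$-surgery on $K_n$, and so it is abelian. The map $H_1(M_n;\Z)\to H_1(M;\Z)$ is multiplication by $n$ on $\Z$ and is thus injective. Every element of the commutator subgroup of $\pi_1(M)$ lies in $\pi_1(M_n)$, and by injectivity it is null-homologous in $M_n$. It is therefore killed by $\rho$, so $\rho$ is abelian.
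\end{proof}

The next lemma turns a congruence into an equality.

\begin{lemma}\label{lem: Frobenius}
Suppose $\ell$ is prime and $\Sigma_\ell(Y,K)$ is an integral homology sphere. If $S_K$ and $S_{K_\ell}$ are both binary, then $\Delta_{K_\ell}=\Delta_K$.
\end{lemma}
\begin{proof}
Both polynomials have constant term $1$, so the sign in \eqref{eq: norm} is positive. Let $\omega$ be a primitive $\ell$-th root of unity. The ideal $(1-\omega)\subset\Z[\omega]$ meets $\Z$ in $\ell\Z$. Reducing \eqref{eq: norm} modulo this ideal gives
\[\Delta_{K_\ell}(t^\ell)\equiv\Delta_K(t)^\ell\equiv\Delta_K(t^\ell)\pmod\ell.\]
Hence $S_{K_\ell}\equiv S_K\pmod \ell$. Two binary series that are congruent modulo $\ell$ are equal.
\end{proof}

\begin{proposition}\label{prop: cyclotomic}
Suppose $n\ge2$ and $\Sigma_n(Y,K)$ is an integral homology sphere. Suppose $K_n$ has a nondegenerate $SU(2)$-abelian surgery of slope $p/q$ with $|p|\ge 2g(K)$. Then $\Delta_K$ is a product of cyclotomic polynomials $\Phi_m$ with $\gcd(m,n)=1$.
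\end{proposition}
\begin{proof}
Choose integers $1=n_0,n_1,\dots,n_k=n$ so that each ratio $n_{j+1}/n_j$ is prime. By Lemma \ref{lem: descent}, each $K_{n_j}$ has a nondegenerate $SU(2)$-abelian surgery whose numerator has absolute value at least
\[|p|\ge 2g(K)\ge 2g(K_{n_j}).\]
By Corollary \ref{cor: binary}, all the series $S_{K_{n_j}}$ are binary. Applying Lemma \ref{lem: Frobenius} $k$ times, we obtain $\Delta_{K_n}=\Delta_K$.

By \eqref{eq: norm}, the roots of $\Delta_{K_n}$ are the $n$-th powers of the roots of $\Delta_K$. Hence $\alpha\mapsto\alpha^n$ maps the finite set of roots of $\Delta_K$ onto itself, and so it permutes this set. Every root $\alpha$ is nonzero and satisfies $\alpha^{n^e}=\alpha$ for some $e\ge1$. It is therefore a root of unity of order prime to $n$. Since $\Delta_K(0)=1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lem: descent}, the slope $np/q$ is a nondegenerate $SU(2)$-abelian slope for $K$. By Theorem \ref{thm: small slopes}, the knot $K$ is fibered and $n|p|/q>2g-1$. In particular, $\deg\Delta_K=2g$.

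If $|p|\ge 2g$, then Proposition \ref{prop: cyclotomic} gives (2). If $|p|\le 2g-1$, then $q<n|p|/(2g-1)\le n$, which gives (1). When $n=2$, the latter case has $q=1$ and $2|p|>2g-1$, so $|p|\ge g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: all slopes}]
Since $\det(K)=1$, the manifold $\widehat Y=\Sigma_2$ is an integral homology sphere. Since $p$ is odd, the slope $p/2q$ is in lowest terms and is not an integer. It is nondegenerate for $\widehat K$ if $|p|$ is a prime power. By \eqref{eq: norm}, it is also nondegenerate if $\Delta_K$ has no cyclotomic factor, and in that case the nontrivial knot $K$ is not cyclotomic. The result now follows from the last assertion of Theorem \ref{thm: main}.
\end{proof}

\begin{remark}
The argument also recovers Theorem \ref{thm: Ye} for cyclotomic knots. In case (2) of Theorem \ref{thm: main} with $n=2$, each index $m$ is odd. It is neither $1$ nor a prime power, because $\Delta_K(1)=1$. Hence $\deg\Phi_m\ge8$ and $g\ge4$. An $SU(2)$-abelian manifold $\widehat Y_{p/2q}(\widehat K)$ with $|p|$ an odd prime power must therefore have $|p|/q>7$.
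\end{remark}

\section{Representations and symmetries}\label{sec: applications}
In this section, we apply the above results to surgeries on knots in $S^3$. We begin with representations of higher rank.

\begin{proof}[Proof of Theorem \ref{thm: higher rank}]
Let $Z=S^3_{p/q}(K)$ and $p'=p/n$. The $n$-fold cyclic unbranched cover of $Z$ is
\[Z'=(\Sigma_n)_{p'/q}(K_n).\]
Since $K_n$ is null-homologous, we have
\begin{equation}\label{eq: homology}
H_1(Z';\Z)\cong H_1(\Sigma_n;\Z)\oplus\Z/p'.
\end{equation}
Write $\Gamma=\pi_1(Z)$ and $\Gamma'=\pi_1(Z')$. Then $[\Gamma,\Gamma]\subset\Gamma'$ and $\Gamma'/[\Gamma,\Gamma]\cong\Z/p'$.

Let $\rho:\Gamma'\to SU(2)$ be any representation. In the induced unitary representation of $\Gamma$, each element acts by a block permutation matrix whose nonzero blocks lie in $SU(2)$. Permuting blocks of size two is an even permutation of the coordinates. Hence the induced representation takes values in $SU(2n)$, and it is abelian by hypothesis. Since $\rho$ is a summand of its restriction to $\Gamma'$, we conclude that $\rho$ factors through $\Gamma'/[\Gamma,\Gamma]\cong\Z/p'$.

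Thus $Z'$ is $SU(2)$-abelian. Taking $\rho=\chi\oplus\chi^{-1}$, we also see that every character $\chi:H_1(Z';\Z)\to U(1)$ factors through this quotient. Hence $|H_1(Z';\Z)|\le|p'|$, and $\Sigma_n$ is an integral homology sphere by \eqref{eq: homology}.

The slope $p'/q$ is nondegenerate for $K_n$. This is automatic if $|p'|$ is a prime power, and it follows from \eqref{eq: norm} if $p/q$ is nondegenerate for $K$. Since $K$ is not cyclotomic, Theorem \ref{thm: main} gives $|p|/q>2g-1$, $|p'|\le 2g-1$, and $q<n$.
\end{proof}

We now turn to symmetries. Recall that $K$ is \emph{periodic} or \emph{freely periodic} if it is preserved by a nontrivial orientation-preserving diffeomorphism of $S^3$ of finite order that is, respectively, a rotation about an axis disjoint from $K$ or a generator of a free action. By passing to a power, we may assume that the order is a prime $\ell$. We treat the two cases separately.

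\begin{proposition}\label{prop: free}
If a nontrivial freely periodic knot $K\subset S^3$ has a nondegenerate $SU(2)$-abelian surgery, then it is cyclotomic.
\end{proposition}
\begin{proof}
Let $M$ be an invariant exterior of $K$, and let $\overline M$ be its quotient by $\Z/\ell$. This is an irreducible manifold with torus boundary. Since $\partial M$ is connected, $\pi_1(\partial\overline M)$ surjects onto the deck group. Since $H_1(M;\Z)$ is generated by $\mu$, it follows that $H_1(\partial \overline M;\Z)\to H_1(\overline M;\Z)$ is onto. By duality, we have $H^2(\overline M;\Z)=0$, and hence $H_1(\overline M;\Z)\cong\Z$.

Filling $\overline M$ along a boundary curve that generates $H_1(\overline M;\Z)$ exhibits it as the exterior of a knot $C$ in an integral homology sphere $Y$. The manifold $M$ is its $\ell$-fold cyclic cover. Since $H_1(M;\Z)\cong\Z$, the branched cover $\Sigma_\ell(Y,C)$ is an integral homology sphere.

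Let $p/q$ be the given slope. The knots $C_\ell$ and $K$ have the same exterior, so $C_\ell$ has a nondegenerate $SU(2)$-abelian surgery with numerator $\pm p$. By Theorem \ref{thm: small slopes}, the knot $K$ is fibered and $|p|\ge 2g(K)$. The groups $\pi_1(M)$ and $\pi_1(\overline M)$ have the same commutator subgroup, which is free of rank $2g(K)$. By Stallings' theorem \cite{Sta}, the knot $C$ is fibered of genus $g(K)$.

Proposition \ref{prop: cyclotomic} now shows that all roots of $\Delta_C$ are roots of unity. By \eqref{eq: norm}, the same is true of $\Delta_K=\Delta_{C_\ell}$. This polynomial is monic of degree $2g(K)$, so $K$ is cyclotomic.
\end{proof}

\begin{proposition}\label{prop: periodic}
Suppose a nontrivial knot $K\subset S^3$ has prime period $\ell$, with quotient knot $C\subset S^3$. Let $b\ge 1$ be the absolute value of the linking number of $K$ with the axis. If $K$ has a nondegenerate $SU(2)$-abelian surgery, then
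\begin{equation}\label{eq: cable}
\Delta_K(t)=\Delta_C(t^\ell)\cdot\frac{(1-t)(1-t^{b\ell})}{(1-t^\ell)(1-t^b)},
\end{equation}
and $K$ is cyclotomic.
\end{proposition}
\begin{proof}
We have $\gcd(b,\ell)=1$ because $K$ is connected. By Murasugi's theorem \cite{Mur}, the polynomial $\Delta_C$ divides $\Delta_K$, and
\begin{equation}\label{eq: Murasugi}
\Delta_K(t)\equiv\pm t^k\,\Delta_C(t)^\ell\,(1+t+\dots+t^{b-1})^{\ell-1}\pmod\ell
\end{equation}
for some $k\in\Z$.

Let $p/q$ be the given slope. The quotient map between the knot exteriors is a branched covering that is totally ramified along the axis, so it is surjective on fundamental groups. It sends the meridian to the meridian and the longitude to the $\ell$-th power of the longitude. Hence $\pi_1(S^3_{p/q}(K))$ surjects onto $\pi_1(S^3_{p/\ell q}(C))$, and the latter surgery is $SU(2)$-abelian. Its slope is nondegenerate, because its reduced numerator divides $p$ and $\Delta_C$ divides $\Delta_K$. By Corollary \ref{cor: binary}, both $S_K$ and $S_C$ are binary.

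In particular $\Delta_K(0)=\Delta_C(0)=1$, so the factor $\pm t^k$ in \eqref{eq: Murasugi} is $1$ modulo $\ell$. Dividing \eqref{eq: Murasugi} by $1-t$, we obtain
\[S_K(t)\equiv\frac{\Delta_C(t)^\ell\,(1-t^b)^{\ell}}{(1-t)^\ell\,(1-t^b)}\equiv S_C(t^\ell)\sum_{j=0}^{\ell-1}t^{jb}\pmod\ell.\]
The integers $jb$ with $0\le j<\ell$ are distinct modulo $\ell$, so the right-hand side is binary. The two sides are therefore equal over $\Z$, which is \eqref{eq: cable}.

Suppose $\alpha$ is a root of $\Delta_C$ that is not a root of unity. Then $\Delta_K(\alpha)=0$, and so $\Delta_C(\alpha^\ell)=0$ by \eqref{eq: cable}. Repeating this produces infinitely many distinct roots $\alpha^{\ell^e}$ of $\Delta_C$, a contradiction. Hence all roots of $\Delta_C$ are roots of unity, and the same holds for $\Delta_K$ by \eqref{eq: cable}. Since $K$ is fibered by Theorem \ref{thm: small slopes}, it is cyclotomic.
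\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: symmetry}]
The first assertion follows from Propositions \ref{prop: free} and \ref{prop: periodic}.

If $K$ is hyperbolic, then its symmetry group is finite and is realized by diffeomorphisms of $(S^3,K)$. By Theorem \ref{thm: small slopes}, either $K$ or its mirror is a nontrivial strongly quasipositive knot, so $K$ is chiral. Hence every symmetry preserves the orientation of $S^3$.

Consider a symmetry of prime order that also preserves the orientation of $K$. By the Smith conjecture \cite{MB}, it is either free or a rotation about an unknotted axis. In the latter case, the axis is disjoint from $K$, since a fixed point on $K$ would force $K$ to be the axis. Both possibilities are excluded by the first assertion. Thus every nontrivial symmetry reverses the orientation of $K$. The group therefore has order at most two, and its nontrivial element, if there is one, is a strong inversion.
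\end{proof}

\end{document}
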